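\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\RR{\mathcal{R}}
\def\Ran{\R_{\mathrm{an}}}
\def\Rae{\R_{\mathrm{an},\exp}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Definable coherent cohomology above the complex dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex analytic space of dimension $n$, definable in
$\Ran$ or in $\Rae$, and let $F$ be a sheaf of modules over its sheaf
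of definable holomorphic functions. We prove that the definable
cohomology $H^q(X,F)$ is zero for $q>n$. The space may be singular and
noncompact, and $F$ need not be coherent. We also show that this fails
for the real field and the real exponential field, and that in $\Ran$
the group $H^q(\C^n,\OO)$ is nonzero exactly when $0\le q\le n$.
\end{abstract}

\section{Introduction}

Throughout, $\RR$ is an o-minimal expansion of the real field,
``definable'' refers to $\RR$ and allows parameters, and $\C$ is
identified with $\R^2$. A {\em definable complex space\/} is a
Hausdorff definable complex analytic space in the sense of \cite{bbt}.
Such a space $X$ has a finite open cover by {\em charts}, which are
analytic subspaces of definable open sets in some $\C^N$, and it
carries the sheaf $\OO=\OO_X$ of definable holomorphic functions.
Sheaves and cohomology always refer to the definable site, where open
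sets are definable and covers are finite.

The structures most used in applications are $\Ran$, the real field
with restricted analytic functions, and its expansion $\Rae$ by the
exponential function.

\medskip\noindent
This paper is about two questions:
\begin{enumerate}
\item[(1)] If $F$ is a coherent sheaf on a definable complex space
$X$, is $H^q(X,F)=0$ for $q>\dim_\C X$?
\item[(2)] In which degrees does the structure sheaf of $\C^n$ have
cohomology?
\end{enumerate}
The algebraic and analytic versions of (1) have positive answers, by
Grothendieck's vanishing theorem and, for manifolds, by Dolbeault's
resolution. Neither argument applies here. The definable site has the
real dimension of $X$, and solving $\bar\partial$-equations requires
integration, which does not preserve definability.

In 2006 Edmundo, Jones and Peatfield \cite{ejp} set up o-minimal sheaf
cohomology and proved that it vanishes above the o-minimal dimension.
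In our situation this gives vanishing for $q>2\dim_\C X$. Building on
the complex analysis of Peterzil and Starchenko \cite{ps}, Bakker,
Brunebarbe and Tsimerman \cite{bbt} introduced definable coherent
sheaves and proved a GAGA theorem for them. Their cohomology has
remained poorly understood; for example, Esnault and Kerz showed that
Grauert's direct image theorem fails (see \cite[\S1.1]{dem}).

The closest earlier work is that of Dembner \cite{dem} from 2026. For
a class of structures that contains $\Ran$ but not $\Rae$, he proves
that higher coherent cohomology vanishes on noncompact open subsets of
irreducible compact curves whose normalization has no punctures. For
$\Ran$ he also computes $H^1(X,\OO)$ on punctured Riemann surfaces. We
know of no earlier answer to (1) for noncompact spaces of higher
dimension, or for noncompact curves in $\Rae$.

\medskip\noindent{\bf Vanishing.}
Let $D\subseteq\C$ be the open unit disc, and let $\Z_D$ and $\OO_D$
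be the extensions by zero of $\Z|D$ and $\OO|D$. We use two conditions
on $\RR$:
\begin{enumerate}
\item[($\mathcal C$)] for every definable $h\colon\R^d\to\R$ there is
a definable holomorphic function on an open set $W\subseteq\C^d$, with
$W\cap\R^d$ dense in $\R^d$, that agrees with $h$ on $W\cap\R^d$;
\item[($\mathcal L$)] the map $H^2(\C,\Z_D)\to H^2(\C,\OO_D)$ is zero.
\end{enumerate}
Both hold in $\Ran$ and in $\Rae$. In Section 4 we prove that under
($\mathcal C$) the following are equivalent:
\begin{enumerate}
\item[a)] ($\mathcal L$);
\item[b)] $H^2(\PP^1,\OO)=0$;
\item[c)] $H^q(X,F)=0$ for every definable complex space $X$, every
$\OO_X$-module $F$ and every $q>\dim_\C X$.
\end{enumerate}
So (1) has a positive answer in $\Ran$ and $\Rae$. For curves
($\mathcal C$) is not needed. We do not know whether it is needed in
higher dimension.

\medskip\noindent{\bf Nonvanishing.}
In Section 5 we show that (1) has a negative answer for the real field
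and for $\R_{\exp}$, where the bound $2\dim_\C X$ is attained. We also
answer (2) for $\Ran$:
$$H^q(\C^n,\OO)\ne0\ \Longleftrightarrow\ 0\le q\le n.$$
The nonvanishing for $q=n=1$ is in \cite{dem}.

\medskip\noindent{\bf Remark.}
The proof of c) uses no integration. We project along one coordinate
at a time. In the fiber over a totally real type, the monodromy of a
logarithm kills the cohomology of degree two. Over other types this
cohomology may survive, but each degree in excess forces the support
onto types with more complex tangent directions, and at the end no
such types are left. This bookkeeping resembles that in Artin's proof
of vanishing for \'etale cohomology of affine varieties. To handle
noncompact spaces we lower the dimension of the support of a class
step by step, as in the coniveau arguments of Bloch and Ogus.

\medskip\noindent{\bf Preliminaries.}
Our reference for o-minimality is \cite{lou}. Fix a large saturated
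elementary extension $\M$ of $\RR$. For a finite tuple $a$ from
$\M[i]$, let $K_a\preceq\M$ be the definable closure of $\R$ and the
real and imaginary parts of $a$, and let $\dim a$ be its dimension
over $\R$. We use the same letter for a definable set and its
extension to $\M$.

Let $\RR\preceq K\preceq\M$ and let $X$ be $K$-definable. A sheaf on
$X$ is the same as a sheaf on the spectral space of types in $X$ over
$K$. So exactness can be checked on stalks at types, cohomology
commutes with direct sums, and a class of positive degree vanishes on
the members of some finite open cover. For locally closed definable
$A\subseteq X$, we let $F_A$ be $F|A$ extended by zero. We say that
$F$ {\em lives on\/} a closed set $E$ if $F=F_E$; then
$H^q(X,F)=H^q(E,F)$. We need three known facts.
\begin{enumerate}
\item[(F1)] $H^q(X,F)=0$ if $q$ exceeds the o-minimal dimension of $X$
\cite{ejp}.
\item[(F2)] With constant coefficients, the cohomology of a pair of
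closed bounded $K$-definable sets is the simplicial cohomology of any
triangulation of the pair, and it is unchanged when $K$ is enlarged
\cite{ejp,ew}. In particular, if $U\subseteq K^d$ is nonempty,
bounded, open and definably connected, then $H^d(K^d,\Z_U)$ is
infinite cyclic. The orientation gives it a generator $[U]$, and
$[U']$ maps to $[U]$ for any two such sets $U'\subseteq U$.
\item[(F3)] (Proper base change \cite{ep}.) Let $\pi\colon E\to B$ be
a proper continuous definable map between locally closed definable
sets, and let $a$ be a point of $B$ in $\M$. The types in $E$ lying
over the type of $a$ form the spectral space of the $K_a$-definable
set $\pi^{-1}(a)$, and the stalk of $R^q\pi_*F$ at the type of $a$ is
$H^q(\pi^{-1}(a),F)$.
\end{enumerate}
Given a continuous definable map $\pi\colon X\to B$, we call a sheaf
on $X$ {\em proper over $B$\/} if it lives on a closed definable set
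on which $\pi$ is proper.

\section{Complex rank}

\subsection{General facts on differentials}

Let $a\in\M[i]^m$, and let $t=(t_1,\dots,t_d)$ be a basis of $K_a$
over $\R$ for definable closure. Each $b\in K_a[i]$ is $h(t)$ for a
definable $h\colon\R^d\to\C$, which is $C^1$ near $t$. We put
$$db:=\sum_l \frac{\partial h}{\partial t_l}(t)\,dt_l\ \in\ \Omega_a,$$
where $\Omega_a$ is the $K_a[i]$-vector space with basis
$dt_1,\dots,dt_d$. By the chain rule this is independent of the basis.
Enlarging the tuple $a$ preserves linear independence of
differentials, since $t$ can be extended to a basis of the larger
field.

If $z=x+iy\notin K_a[i]$, then $dz$ is not in the span of $\Omega_a$
in $\Omega_{(a,z)}$. Indeed, if $x\notin K_a$, include $x$ in the
extended basis; the coefficient of $dx$ in $dz$ then has real part
$1$. Otherwise include $y$, and the coefficient of $dy$ is $i$.

\begin{definition}
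The {\em rank\/} $\rk a$ is the dimension of the span of
$da_1,\dots,da_m$ in $\Omega_a$. We set $c(a):=\dim a-\rk a$.
\end{definition}

\noindent
These numbers depend only on the type of $a$. If $T$ is the tangent
space at $a$ of a definable $C^1$-cell of least dimension containing
$a$, then $\rk a$ and $c(a)$ are the complex dimensions of $T+iT$ and
$T\cap iT$. Thus $c(a)\ge0$, with equality when the cell is totally
real at $a$. In particular $c(a)=0$ for $a\in\M^m$.

\begin{lemma}\label{dense}
Let $W$ be a proper subspace of $\Omega_a$ and let
$\omega\in\Omega_a$. Then the $y\in K_a$ with $\omega+i\,dy\notin W$
are dense in $K_a$.
\end{lemma}
\begin{proof}
Suppose $\omega+i\,dy\in W$ for all $y$ in some interval. Taking
differences gives $d\epsilon\in W$ for all sufficiently small
$\epsilon\in K_a$. For any $u\in K_a$ and small $\epsilon\ne0$ we then
have $du=\epsilon^{-1}(d(\epsilon u)-u\,d\epsilon)\in W$. Hence
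$W=\Omega_a$, a contradiction.
\end{proof}

Next comes a complex form of the good directions lemma
\cite[Ch.~7]{lou}; compare the Noether normalization in \cite{bbt}.

\begin{lemma}\label{noether}
Let $A\subseteq\C^N$ be definable, with $\rk a\le n$ for all points
$a$ of $A$ in $\M$. Then some $\C$-linear map $\C^N\to\C^n$ has finite
fibers on $A$.
\end{lemma}
\begin{proof}
We may assume $N>n$. Linear maps do not increase rank. So by induction
it is enough to find $v\in\R^{N-1}$ such that $(z',z_N)\mapsto
z'-z_Nv$ has finite fibers on $A$. If there is no such $v$, definable
choice gives a definable $s\colon\R^{N-1}\to\C^{N-1}$ such that for
every $v$ there are infinitely many $\tau\in\C$ with
$(s(v)+\tau v,\tau)\in A$.

Take $v\in\M^{N-1}$ with $\dim v=N-1$, and $\tau\notin K_v[i]$ with
$b:=(s(v)+\tau v,\tau)\in A$. The differentials
$dv_1,\dots,dv_{N-1},d\tau$ are independent. We have $db_N=d\tau$, and
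modulo $d\tau$ the other $db_l$ are obtained from the $dv_l$ by the
matrix $s'(v)+\tau I$. This matrix is invertible, because $K_v[i]$ is
algebraically closed. So $\rk b=N$, a contradiction.
\end{proof}

\noindent
The lemma applies to a chart of a definable complex space of dimension
at most $n$, since such a chart is a finite union of definable complex
manifolds of dimension at most $n$.

\subsection{Totally real types}

\begin{lemma}\label{examples}
The structures $\Ran$ and $\Rae$ satisfy $(\mathcal C)$.
\end{lemma}
\begin{proof}
By \cite{dmm}, a definable function is piecewise given by terms. These
are built from constants, the ring operations and restricted analytic
functions, together with reciprocals and roots for $\Ran$, and with
$\exp$ and $\log$ for $\Rae$. Each of these basic functions is defined
by cases, and in each case it is the restriction of a definable
holomorphic function. For restricted analytic functions take a small
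complex box around the cube; for $\exp$ take the strip $|\im z|<1$;
for $\log$ and roots take a half-plane.

Outside a nowhere dense set, $\R^d$ is a finite disjoint union of
definable open sets $U$ on which the function is given by one term,
with all case distinctions constant. Composing the holomorphic
extensions gives an extension to a definable open neighborhood of $U$
in $U+i\R^d$.
\end{proof}

\begin{lemma}\label{values}
Assume $(\mathcal C)$. Let $a\in\M[i]^m$ with $c(a)=0$, and let
$b\in K_a[i]$. Then $b=u(a)$ for a definable holomorphic function $u$
on a definable open subset of $\C^m$ containing $a$.
\end{lemma}
\begin{proof}
Put $d=\dim a=\rk a$. If $d=0$ a constant will do, so let $d>0$. Any
$d$ coordinates of $a$ with independent differentials generate $K_a$,
so we may assume $m=d$. Take a basis $t$ of $K_a$ and definable maps
with $a=\phi(t)$, $b=\psi(t)$ and $t=\sigma(a)$. By ($\mathcal C$) we
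can take $\phi$ and $\psi$ holomorphic on a definable open set
$W\subseteq\C^d$ containing $t$. The Jacobian of $\phi$ is invertible
at $t$ since $\rk a=d$. After shrinking $W$, it is invertible on $W$.

Choose a definable cell $C$ containing $a$ on which $\sigma$ is
continuous and $\phi\circ\sigma$ is the identity. We can also arrange
that there is a continuous definable $\delta\colon C\to\R^{>0}$ such
that the ball of radius $\delta(w)$ around $\sigma(w)$ lies in $W$ and
$\phi$ is injective on it. Let $\rho$ be a continuous definable
retraction onto $C$ of an open set $O\supseteq C$. The set
$$W':=\{x\in W\cap\phi^{-1}(O):\
|x-\sigma\rho\phi(x)|<\delta(\rho\phi(x))\}$$
is open and contains $t$. Two of its points with the same image lie in
one of these balls, so $\phi$ is injective on $W'$. Take
$u:=\psi\circ(\phi|W')^{-1}$.
\end{proof}

\section{Direct images}

\subsection{Sheaves on the line and the plane}

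Let $\RR\preceq K\preceq\M$ and $d\in\{1,2\}$, and let $G$ be a sheaf
on $K^d$ that lives on a closed bounded set. For $U$ as in (F2) and
$g\in G(U)$, let $[U,g]\in H^d(K^d,G)$ be the image of $[U]$ under the
morphism $\Z_U\to G$ sending $1$ to $g$. This class is additive in
$g$, and by (F2),
\begin{equation}\label{shrink}
[U,g]=[U',g|U']\qquad\text{for such sets }U'\subseteq U.
\end{equation}
In particular, $[U,g]=0$ if the stalk of $G$ is zero at some point of
$U$.

\begin{lemma}\label{plane}
\indent
\begin{enumerate}
\item[$(1)$] The classes $[U,g]$ generate $H^d(K^d,G)$.
\item[$(2)$] If $d=2$ and $G$ has zero stalk at every type of
dimension less than $2$ over $K$, then $H^1(K^2,G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The morphism $\bigoplus_{U,g}\Z_U\to G$ is surjective, and $H^d$ is
right exact by (F1). This gives (1).

For (2), let $\alpha\in H^1(K^2,G)$. Shrinking a finite open cover
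gives closed definable sets $A_1,\dots,A_s$ that cover $K^2$ and on
which $\alpha$ vanishes. The closed sets
$B_l:=\cl(A_l\setminus\bigcup_{k<l}A_k)$ also cover $K^2$, and any two
meet in dimension less than $2$. So $G\to\bigoplus_l G_{B_l}$ is an
isomorphism on stalks, and $\alpha=0$.
\end{proof}

Condition ($\mathcal L$) says that $[D,1]=0$ in $H^2(\C,\OO_D)$.

\begin{lemma}\label{log}
Condition $(\mathcal L)$ holds if $\RR$ defines the restrictions of
$\exp$ and $\sin$ to $[0,1]$. It also holds if $H^2(\PP^1,\OO)=0$.
\end{lemma}
\begin{proof}
Slit the annulus $1/2<|z|<1$ once along the negative real axis and
once along the positive real axis. In the first case the two slit
annuli carry definable branches $\ell,\ell'$ of $(2\pi i)^{-1}\log z$,
with $\ell'=\ell$ on the upper half $A_1$ and $\ell'=\ell+1$ on the
lower half $A_2$. By \eqref{shrink},
$$[D,1]=[A_2,\ell']-[A_2,\ell]=[A_1,\ell']-[A_1,\ell]=0.$$

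In the second case, $[D,1]\in H^2(\PP^1,\OO_D)$ is the coboundary of a
class in $H^1(\PP^1\setminus D,\OO)$. That class vanishes near
$\infty$, hence on $\PP^1\setminus D'$ for a larger disc $D'$. So
$[D',1]=0$ in $H^2(\C,\OO_{D'})$, and rescaling gives ($\mathcal L$).
\end{proof}

\subsection{One coordinate at a time}

{\bf Until the end of the proof of Theorem \ref{main}, $\RR$ satisfies
($\mathcal C$) and ($\mathcal L$).}

\begin{definition}
Let $e\in\Z$. A sheaf on a definable subset of $\C^m$ has {\em level
$\ge e$\/} if its stalk at the type of $a$ is zero whenever $c(a)<e$.
\end{definition}

\noindent
Every sheaf has level $\ge0$. Having level $\ge e$ is preserved by
subquotients and extensions.

\begin{lemma}\label{complexstep}
Let $B\subseteq\C^m$ be definable and open, and let
$\pi\colon B\times\C\to B$ be the projection. Let $F$ be an
$\OO$-module on $B\times\C$, proper over $B$ and of level $\ge e$.
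Then $R^j\pi_*F$ has level $\ge e+j-1$.
\end{lemma}
\begin{proof}
Let $a$ be a point of $B$ in $\M$ with $c(a)<e+j-1$. Put $K=K_a$, and
let $G$ be the restriction of $F$ to the fiber $K[i]$. By (F3) we must
show that $H^j(K[i],G)=0$, and by (F1) we may assume $j\le2$.

For $z\in\M[i]$, let $\delta$ be its dimension over $K$. If
$\delta=0$, then $c(a,z)\le c(a)$. If $\delta>0$, then
$\rk(a,z)=\rk a+1$, so $c(a,z)=c(a)+\delta-1$.

If $j=0$, then $c(a,z)\le c(a)+1<e$ for all $z$, so $G=0$. If $j=1$,
then $c(a,z)\le c(a)<e$ whenever $\delta\le1$, and Lemma
\ref{plane}(2) applies. Now let $j=2$, so that $c(a)\le e$. By Lemma
\ref{plane}(1) it suffices to show that each class $[U,g]$ is zero.

\smallskip\noindent{\em Case 1: $c(a)>0$.}
The span $W$ of $da_1,\dots,da_m$ is a proper subspace of $\Omega_a$.
By Lemma \ref{dense} there is $z\in K[i]$ in $U$ with $dz\notin W$.
Then $c(a,z)=c(a)-1<e$. So the stalk of $G$ at $z$ is zero, and
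$[U,g]=0$.

\smallskip\noindent{\em Case 2: $c(a)=0$.}
By \eqref{shrink} we may assume that $U$ is a disc. By Lemma
\ref{values} its center and radius are $u(a)$ and $v(a)$, where $u,v$
are definable holomorphic functions on a definable open set
$B'\subseteq B$ containing $a$, and $v$ has no zeros. The function
$$h\colon B'\times\C\to\C,\qquad h(w,z):=\frac{z-u(w)}{v(w)},$$
is holomorphic and definable in $\RR$. It induces a map $\tilde h$
from the types in the fiber $K[i]$ to the types in $\C$ over $\R$.
This map is the affine homeomorphism taking $U$ to the unit disc of
$K[i]$, followed by restriction of types from $K$ to $\R$. Hence
$\tilde h^{-1}\Z_D=\Z_U$, and $[U]$ is the pullback of $[D]$ by (F2).

Since $F$ is an $\OO$-module, the morphism $\Z_U\to G$ given by $g$
factors as
$$\tilde h^{-1}\Z_D\longrightarrow\tilde h^{-1}\OO_D\longrightarrow
G,$$
where the second arrow sends $\phi$ to $(\phi\circ h)\,g$. By
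($\mathcal L$) the first arrow kills the pullback of $[D]$. So
$[U,g]=0$.
\end{proof}

For $0\le l\le k$ put $E_l:=\C^l\times\R^{k-l}\subseteq\C^k$.

\begin{lemma}\label{realstep}
Let $l\ge1$, and let $\pi\colon E_l\to E_{l-1}$ replace $z_l$ by
$\re z_l$. Let $B$ be definable and open in $E_{l-1}$, and let $F$ be
a sheaf on $\pi^{-1}(B)$, proper over $B$ and of level $\ge e$. Then
$R^j\pi_*F$ has level $\ge e+j-1$.
\end{lemma}
\begin{proof}
Let $a$ be a point of $B$ in $\M$ with $c(a)<e+j-1$, and put $K=K_a$.
The fiber over $a$ is a copy of $K$: its points are the tuples $b(y)$
obtained by replacing $a_l$ with $a_l+iy$. Let $G$ be the restriction
of $F$ to it. We must show that $H^j(K,G)=0$, and we may assume
$j\le1$. Let $W$ be the span of the $da_s$ with $s\ne l$, so that
$\rk a\le\dim W+1$.

If $y\in K$, then $\dim b(y)=\dim a$ and $\rk b(y)\ge\dim W$. If
$y\notin K$, then $\dim b(y)=\dim a+1$ and $\rk b(y)=\dim W+1$. In
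both cases $c(b(y))\le c(a)+1$. So $G=0$ when $j=0$.

Let $j=1$, so that $c(a)<e$. Every interval $U\subseteq K$ contains a
point $y$ with $\rk b(y)\ge\rk a$. Indeed, any $y$ will do if
$W=\Omega_a$, and otherwise Lemma \ref{dense} gives $y$ with
$da_l+i\,dy\notin W$. For this $y$ we have $c(b(y))\le c(a)<e$, so the
stalk of $G$ at $y$ is zero. Hence all classes $[U,g]$ vanish, and
Lemma \ref{plane}(1) finishes the proof.
\end{proof}

Every $\R$-linear map $f\colon\C^n\to\R^k$ is the real part of a
unique $\C$-linear map $\C^n\to\C^k$. Call $f$ {\em admissible\/} if
$f$ is surjective and this $\C$-linear map has rank $\min(k,n)$. For
$k\le2n$ the admissible maps form a dense open set. If $f$ is
admissible and $j\le k$, then $h\circ f$ is admissible for a dense
open set of linear maps $h\colon\R^k\to\R^j$, because real matrices
are Zariski dense in complex ones.

\begin{proposition}\label{stalks}
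Let $f\colon\C^n\to\R^k$ be admissible, let $Y\subseteq\R^k$ be
definable and open, and let $F$ be an $\OO$-module on $f^{-1}(Y)$ that
is proper over $Y$. Then $R^qf_*F=0$ for $q>n$.
\end{proposition}
\begin{proof}
If $k\ge n$, the fibers have dimension $2n-k\le n$, and (F1) and (F3)
apply. If $k<n$, we choose complex linear coordinates in which
$f=(\re z_1,\dots,\re z_k)$. Then $f$ is the composite of the $n$ maps
$$\C^n\to\C^{n-1}\to\dots\to\C^k=E_k\to E_{k-1}\to\dots\to E_0=\R^k,$$
which we restrict over $Y$ and call $\pi_1,\dots,\pi_n$. By the Leray
spectral sequence, $R^qf_*F$ is a finite extension of subquotients of
the sheaves
$$R^{j_n}\pi_{n*}\cdots R^{j_1}\pi_{1*}F,\qquad j_1+\dots+j_n=q.$$
Each intermediate sheaf is proper over $Y$, hence over the next space
in the chain. It is an $\OO$-module as long as that sheaf lies on one
of the spaces $\C^m$. By Lemmas \ref{complexstep} and \ref{realstep},
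the displayed sheaves have level $\ge\sum_s(j_s-1)=q-n\ge1$. As $c=0$
on $\M^k$, they are zero.
\end{proof}

\section{The vanishing theorem}

\subsection{Shrinking supports}

Let $g\colon E\to X$ be a proper continuous definable map between
locally closed definable sets, and let $F$ be a sheaf on $E$. A class
$\alpha\in H^q(E,F)$ is {\em carried by\/} a closed definable set
$Z\subseteq X$ if it vanishes on $g^{-1}(X\setminus Z)$.

\begin{lemma}\label{support}
Let $\alpha$ be carried by $Z$, with $\dim Z=j\ge0$. Suppose $X$ has a
finite cover by definable open sets $V$, each with a continuous
definable map $h\colon V\to\R^j$, such that:
\begin{enumerate}
\item[{\em(i)}] $h$ has finite fibers on $Z\cap V$;
\item[{\em(ii)}] if $N\subseteq V$ is definable, $h$ maps $N$ properly
to a definable open subset of $\R^j$, and $U\subseteq N$ is definable
and open in $X$, then $H^q(g^{-1}N,F_{g^{-1}U})=0$.
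\end{enumerate}
Then $\alpha$ is carried by a set of dimension less than $j$.
\end{lemma}
\begin{proof}
By (i) and cell decomposition, $Z$ contains finitely many disjoint,
relatively open definable sets $S$ whose complement in $Z$ has
dimension less than $j$, such that each $S$ lies in some $V$ and is
mapped by $h$ homeomorphically onto an open set $Y\subseteq\R^j$. We
remove these sets one at a time. So fix $S$, and put
$X':=X\setminus(Z\setminus S)$. Then $S$ is closed in $X'$, and we
must show that $\alpha$ vanishes over $X'$.

Replace $V$ by $X'\cap h^{-1}(Y)$, and let $s\colon Y\to S$ be the
inverse of $h|S$. The set $C:=\cl(X)\setminus V$ is closed in the
ambient Euclidean space. Put
$$\epsilon(y):=\tfrac12\min\{1,d(s(y),C)\},\qquad
N:=\{x\in V:\ |x-s(h(x))|\le\epsilon(h(x))\},$$
and define $U$ in the same way with a strict inequality. Then $U$ is
open and $S\subseteq U\subseteq N$. The closed ball of radius
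$\epsilon(y)$ around $s(y)$ misses $C$, so $h\colon N\to Y$ is proper.

The set $N$ is closed in $X'$. To see this, let $x_\nu\in N$ converge
to $x\in X'$. If $x\in V$, then $x\in N$ by continuity. If $x\in C$,
put $s_\nu=s(h(x_\nu))$. Then $|x_\nu-s_\nu|\le\frac12|s_\nu-x|$, so
$s_\nu\to x$. This gives $x\in S\subseteq V$, a contradiction.

Now $\alpha$ vanishes over $X'\setminus U$, which lies in
$X\setminus Z$. So its restriction over $X'$ comes from
$H^q(g^{-1}X',F_{g^{-1}U})=H^q(g^{-1}N,F_{g^{-1}U})$, and this group
is zero by (ii).
\end{proof}

\begin{proposition}\label{tubes}
For $f,Y,F$ as in Proposition \ref{stalks}, we have
$H^q(f^{-1}(Y),F)=0$ for $q>n$.
\end{proposition}
\begin{proof}
We use induction on $k$. Let $F$ live on a closed set $E$ that is
proper over $Y$. We apply the terminology above to $g=f|E\colon E\to
Y$. Let $\alpha\in H^q(E,F)$.

By Proposition \ref{stalks}, $\alpha$ vanishes over the members of a
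finite open cover $Y_1,\dots,Y_s$ of $Y$. It therefore vanishes over
the disjoint union of the open sets
$Y_l\setminus\cl(Y_1\cup\dots\cup Y_{l-1})$. So $\alpha$ is carried by
a set $Z$ of dimension less than $k$. Choose $Z$ of least dimension,
and suppose that $j=\dim Z\ge0$.

By the good directions lemma \cite[Ch.~7]{lou}, there is a linear map
$h\colon\R^k\to\R^j$ with finite fibers on $Z$ such that $h\circ f$ is
admissible. We check (ii) of Lemma \ref{support} with $V=Y$. Let $N$
be proper over an open set $Y'\subseteq\R^j$. Then $g^{-1}N$ is proper
over $Y'$, and hence closed in $(h\circ f)^{-1}(Y')$. Extended by
zero, $F_{g^{-1}U}$ is an $\OO$-module on $(h\circ f)^{-1}(Y')$ that
is proper over $Y'$. Its $H^q$ vanishes by induction, since $j<k$.

Lemma \ref{support} now contradicts the choice of $Z$. So
$Z=\emptyset$ and $\alpha=0$.
\end{proof}

\subsection{Definable complex spaces}

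\begin{theorem}\label{main}{\bf(Vanishing)}
Suppose $\RR$ satisfies $(\mathcal C)$ and $(\mathcal L)$. Let $X$ be
a definable complex space of dimension $n$, and let $F$ be an
$\OO_X$-module. Then $H^q(X,F)=0$ for all $q>n$.
\end{theorem}
\begin{proof}
Being locally compact and Hausdorff, $X$ is definably homeomorphic to
a locally closed definable set \cite[Ch.~10]{lou}. We use Lemma
\ref{support} with $g$ the identity. Let $\alpha\in H^q(X,F)$ be
carried by $Z$ of least dimension, and suppose that $j=\dim Z\ge0$.

For each chart $V$, Lemma \ref{noether} gives a definable holomorphic
map $\lambda\colon V\to\C^n$ with finite fibers. Choose an admissible
$f\colon\C^n\to\R^j$ with finite fibers on $\lambda(Z\cap V)$, and put
$h=f\circ\lambda$. Then (i) holds.

To check (ii), let $N$ be proper over an open set $Y\subseteq\R^j$.
Then $\mu:=\lambda|N\colon N\to f^{-1}(Y)$ is proper with finite
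fibers. By (F1) and (F3) its higher direct images vanish, so
$$H^q(N,F_U)=H^q(f^{-1}(Y),\mu_*F_U).$$
Since $\lambda$ is holomorphic, $\mu_*F_U$ is an $\OO$-module. It
lives on $\lambda(N)$, which is proper over $Y$. So the displayed
group is zero by Proposition \ref{tubes}.

Again Lemma \ref{support} contradicts the choice of $Z$, and
$\alpha=0$.
\end{proof}

\begin{corollary}
In $\Ran$ and in $\Rae$ we have $H^q(X,F)=0$ for every definable
complex space $X$, every $\OO_X$-module $F$ and every $q>\dim_\C X$.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{examples} and \ref{log} with the theorem.
\end{proof}

\begin{corollary}
If $\RR$ satisfies $(\mathcal C)$, then {\em a)}, {\em b)} and
{\em c)} of the Introduction are equivalent.
\end{corollary}
\begin{proof}
The theorem gives a)$\Rightarrow$c), statement b) is a special case of
c), and Lemma \ref{log} gives b)$\Rightarrow$a).
\end{proof}

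Condition ($\mathcal C$) was used only in Case 2 of Lemma
\ref{complexstep}. For $n=1$ that lemma is needed only with $m=0$,
where $u$ and $v$ are constants. This gives:

\begin{corollary}
Let $\RR$ be any o-minimal expansion of the real field that defines
$\exp$ and $\sin$ on $[0,1]$. Then $H^2(X,F)=0$ for every definable
complex space $X$ of dimension one and every $\OO_X$-module $F$.
\end{corollary}

\section{Nonvanishing}

For every $\RR$, the usual \v{C}ech class in $H^n(\PP^n,\OO(-n-1))$ is
nonzero, since it is nonzero analytically. So the bound in Theorem
\ref{main} is sharp. We now show that some hypothesis on $\RR$ is
needed, and that in $\Ran$ the bound is attained even on affine space.

\medskip\noindent{\bf Example.}
Suppose that all definable holomorphic functions are algebraic. This
is so for the real field, and by Bianconi \cite{bia} for $\R_{\exp}$.
Let $X$ be a smooth connected projective variety of dimension $n$,
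with function field $L$. For connected definable open $U\subseteq X$
and $\phi\in\OO(U)$, put
$$\tau(\phi):=\frac{\operatorname{Tr}_{L(\phi)/L}(\phi)}{[L(\phi):L]}
\in L.$$
This map is $\C$-linear, commutes with restriction, and fixes
constants. Composing it with a $\C$-linear retraction $L\to\C$ shows
that the constant sheaf $\C$ is a direct summand of $\OO_X$. By (F2),
$H^{2n}(X,\OO_X)\ne0$. (Nonvanishing in degree one for real Nash
functions goes back to Hubbard \cite{hub}.)

\medskip\noindent
{\bf For the remainder of this section, $\RR=\Ran$.} Fix $n\ge1$ and
$\Q$-linearly independent positive reals $w_1,\dots,w_n$. Call
$\alpha\in\Q^n$ {\em negative\/} if $\sum_l\alpha_lw_l<0$. By
saturation there is $r\in(\M^{>0})^n$ such that $r^\alpha$ is
infinitesimal for all negative $\alpha$. Put $K=K_r$ and
$$T:=\{z\in K[i]^n:\ |z_l|=r_l\text{ for all }l\}.$$
Let $\OO|T$ be the pullback of $\OO_{\C^n}$ to $T$, as in (F3).

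\begin{lemma}\label{torus}
The constant sheaf $\C$ is a direct summand of $\OO|T$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the ring of series
$z^\beta A(z^{\alpha_1},\dots,z^{\alpha_s})$, where $\beta\in\Q^n$,
the $\alpha_l$ are negative, and $A$ is a convergent complex power
series. Any finitely many negative vectors are nonnegative integer
combinations of a basis of $\Q^n$ consisting of negative vectors. So
we can always take $\alpha_1,\dots,\alpha_s$ to be such a basis. As
$A$ has only finitely many minimal exponents, a nonzero element of
$\mathcal P$ has the form $cz^\beta(1+\epsilon)$. Here $c\in\C^\times$,
and $\epsilon$ is a convergent series in negative monomials without
constant term.

It follows that the values at $r$ of the series with real coefficients
form a field closed under roots of positive elements and restricted
analytic functions. By the description of definable functions in
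\cite{dmm}, this field is $K$. Thus
$K[i]=\{\psi(r):\psi\in\mathcal P\}$. The same argument applied to
$r_1,\dots,r_l$ shows that $r_{l+1}$ is not definable over them, so
$\dim r=n$.

Let $\Sigma\subseteq\C^n$ be a product of planes slit along a real
half-axis, with a branch of the argument on each factor. Every
$\psi\in\mathcal P$ defines a definable holomorphic function on a
definable open set containing $T\cap\Sigma$. If $\psi\ne0$, this
function has no zero on $T\cap\Sigma$.

\smallskip\noindent{\em Claim.} A definable holomorphic function
$\phi$ defined at $b\in T\cap\Sigma$ agrees near $b$ with some
$\psi\in\mathcal P$.

\smallskip\noindent
We have $b_l=c_lr_l(1+\epsilon_l(r))$. Choose a negative basis
$\gamma_1,\dots,\gamma_n$, and put $u_l=r^{\gamma_l}$ and
$v_l=b^{\gamma_l}$. We can do this so that all $\epsilon_l(r)$ are
convergent series in $u$ and $\phi(b)=r^\beta A(u)$. Then
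$v_l=c_l'u_l(1+E_l(u))$ with $c_l'\ne0$ and $E_l(0)=0$. By the inverse
function theorem, each $u_l$ is a convergent series in $v$. Since
$r^\beta/b^\beta$ is also a convergent series in $u$, we get
$\phi(b)=\psi(b)$ for some $\psi\in\mathcal P$.

The $dv_l$ are independent, so $\rk b=\dim b=n$. Hence $\phi-\psi$
vanishes on a definable totally real cell of dimension $n$ containing
$b$. A holomorphic function that vanishes on such a manifold vanishes
near it, and the Claim follows.

\smallskip
The germ of $\phi$ at $b$ determines $\psi$, and the constant
coefficient of $\psi$ does not depend on the branches of the argument.
By the identity theorem, the same $\psi$ works throughout any
definably connected open subset of $T\cap\Sigma$ that contains $b$ and
lies in the domain of $\phi$. Finitely many sets $\Sigma$ cover $T$.
So the constant coefficient defines a morphism $\OO|T\to\C$, and it
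fixes constants.
\end{proof}

\begin{theorem}
In $\Ran$ we have $H^q(\C^n,\OO)\ne0$ if and only if $0\le q\le n$.
\end{theorem}
\begin{proof}
Theorem \ref{main} covers $q>n$, and $q=0$ is clear. For $q\le n$ the
projection $\C^n\to\C^q$ has a linear section, so pullback along it is
injective on cohomology. We may therefore assume $q=n\ge1$.

Let $A=\{z\in\C:|z|>1\}$. Pull back a generator of $H^1(S^1,\Z)$ along
$z\mapsto z/|z|$, and let $\theta\in H^1(A,\OO)$ be its image. This
class vanishes on the annulus $1<|z|<2$, where it is the coboundary of
definable branches of $(2\pi i)^{-1}\log z$. By the Mayer--Vietoris
sequence for $A$ and the disc $|z|<2$, it extends to a class
$\eta\in H^1(\C,\OO)$.

Let $\xi\in H^n(\C^n,\OO)$ be the cup product of the pullbacks of
$\eta$ under the coordinate functions. The $r_l$ are infinite, so
$T\subseteq A^n$. By (F2), $\xi|T$ is the image of a generator of
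$H^n(T,\Z)$. This image is nonzero by Lemma \ref{torus}.
\end{proof}

\section{Open problems}

\begin{trivlist}
\item[1.] Does Theorem \ref{main} hold without ($\mathcal C$) in
dimension at least two, at least for coherent sheaves?
\item[2.] Which o-minimal structures satisfy ($\mathcal L$)?
\item[3.] Can the groups $H^q(\C^n,\OO)$ in $\Ran$, for $n\ge2$ and
$1\le q\le n$, be described explicitly, as \cite{dem} does for $n=1$?
\end{trivlist}

\end{document}
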